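# Calabi–Yau metrics in polynomial time, and the exact order of their polynomial approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang approximate the Ricci-flat metrics of quartic surfaces and quintic threefolds by polynomial potentials, using an exhaustive search with no bound on the degree or the running time. We give an algorithm, valid for algebraic families of projective Calabi–Yau manifolds of any dimension $n\ge2$, that reaches certified accuracy $2^{-j}$ with degree $O(j)$ in time polynomial in $j$. A period obstruction shows that degree of order $j$ is necessary. We also prove that the best algebraic metrics in Donaldson's sense converge exponentially, as Headrick and Nassar observed numerically, and that they do not converge faster.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a connected compact complex submanifold of dimension $n\ge2$ with a nowhere vanishing holomorphic $n$-form $\Omega$. Put $\omega_0=i\partial\bar\partial\log|Z|^2$, and let $\beta\in[\omega_0]$ be the Ricci-flat form given by Yau's theorem [Y1].

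A *polynomial* is a real polynomial in the real coordinates of the Hermitian matrix $\Pi=ZZ^*/|Z|^2$, and in the parameters $t$ when these are present. Set
$$\alpha_P=\omega_0+i\partial\bar\partial P .$$
For a real $(1,1)$-form, $\|\cdot\|$ denotes the supremum of its operator norm with respect to the background metric. The positive constants $C,c,C_r$ may change from line to line. They never depend on the degree $k$ or on $j$, and $c$ does not depend on $r$.

### Previous results

- Liu and Zhang [LZ] treat two balls of quartic surfaces and quintic threefolds around the Fermat hypersurfaces, and single quartics and quintics with algebraic coefficients. They enumerate rational polynomials until one is certified to satisfy $\|\alpha_P-\beta\|<2^{-j}$ and $\|\operatorname{Ric}\alpha_P\|<2^{-j}$. They obtain no bound on the degree or on the number of steps, and no optimality statement. They also give two explicit potentials with $L^1$ error bounds.
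- Douglas, Gómez-Serrano, Lehmann, Platt and Qi [DGLPQ] certify one explicit metric on the Fermat quartic, with pointwise error at most $1.553\cdot10^{-4}$. Fu, Liu, Xiao and Yau [FLXY] give a convergent series on a Kummer surface, in classes near the orbifold limit.
- Tian [Ti] proved that projectively induced metrics of degree $k$ approximate any polarized Kähler metric. Volume-balanced metrics converge to $\beta$; see [CK]. Donaldson [Do] proved that the best error is $O(k^{-p})$ for every $p$. Headrick and Nassar [HN] observed exponential decay numerically.
- Hulin [Hu] proved that $\beta$ is never exactly projectively induced. I know of no quantitative lower bound.

### New results

An *admissible family* consists of the following data.

1. A finite union $B\subset[-1,1]^m$ of closed rational boxes with nonempty disjoint interiors. If $m=0$, then $B$ is a point.
2. Homogeneous equations in $Z$ whose coefficients are polynomials in $t$ over $\overline{\mathbb Q}$. For $t$ near $B$ they cut out connected $n$-dimensional submanifolds $X_t\subset\mathbb P^N$, with Jacobian rank $N-n$. The total space is a real-analytic manifold, and its projection to $t$ is a submersion.
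3. Nowhere vanishing holomorphic $n$-forms $\Omega_t$, given on finitely many Zariski charts by rational expressions in $t$ and the affine coordinates, over $\overline{\mathbb Q}$.

Use the Poincaré residue for $\Omega_t$. Then every compact set of equations of smooth hypersurfaces of degree $n+2$ in $\mathbb P^{n+1}$ lies in an admissible family, after rescaling $t$. This includes both families of [LZ].

**Theorem A.** *There is an algorithm which, given an admissible family and $j\ge1$, returns a polynomial $P_j(t,\Pi)$ with rational coefficients such that the following hold.*

1. *For all $t\in B$, the form $\alpha_{P_j,t}$ is Kähler, and*
$$\|\alpha_{P_j,t}-\beta_t\|<2^{-j},\qquad \|\operatorname{Ric}\alpha_{P_j,t}\|<2^{-j}.$$
2. *$\sup_{t\in B}\|\alpha_{P_j,t}-\beta_t\|_{C^r}\le C_r2^{-j}$ for all $r\ge0$ and $j\ge1$.*
3. *$\deg P_j\le Cj$.*
4. *The algorithm uses at most $Cj^{\,e}$ bit operations, where $e$ depends only on $N$ and $m$.*

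*The constants $C,C_r$ depend on the family. The algorithm does not need to know them.*

**Theorem B.** *For every $X$ as above and every $k\ge1$,*
$$e^{-Ck}\le\inf_{\deg P\le k}\|\alpha_P-\beta\|\le Ce^{-ck}.$$
*Moreover, every $P$ of degree at most $k$ satisfies $\sup_X|\alpha_P^n/\beta^n-1|\ge e^{-Ck}$. If $\alpha_P$ is Kähler, then also $\|\operatorname{Ric}\alpha_P\|\ge e^{-Ck}$.*

Thus the degree in Theorem A is optimal up to a constant factor, on every fibre and at every sufficiently high accuracy.

Next let $L$ be an ample line bundle on any connected projective manifold $X$, and let $(s_a)$ be a basis of $H^0(X,L^k)$. If $H$ is a Hermitian matrix with $\sum H_{ab}s_a\bar s_b>0$ on $X$, put
$$\omega_H=\frac ik\,\partial\bar\partial\log\sum H_{ab}s_a\bar s_b .$$
For positive definite $H$ and large $k$, these are Donaldson's algebraic metrics of degree $k$. For a Kähler form $\omega\in2\pi c_1(L)$, let $A_k(\omega)=\inf_H\|\omega_H-\omega\|$, with indefinite $H$ allowed.

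**Theorem C.**

*(a) If $\omega$ is real-analytic, then for large $k$ there are positive definite $H_k$ with $\|\omega_{H_k}-\omega\|_{C^r}\le C_re^{-ck}$ for every $r$.*

*(b) If $\omega$ is not itself an $\omega_H$ of degree one, then $\max\{A_k(\omega),A_{k+1}(\omega)\}\ge e^{-Ck}$ for all large $k$.*

*(c) Suppose that $K_X$ is trivial and $\omega=\beta$ is Ricci-flat. Then (a) and (b) both apply. In addition, for every $k\ge1$, every $\omega_H$ of degree $k$ satisfies*
$$\sup_X|\omega_H^n/\beta^n-1|\ge(2k)^{-Ck}.$$

Section 7 also sharpens the two explicit $L^1$ bounds of [LZ].

I do not evaluate the exponential rates. The exponent $e$ is large, so Theorem A is a complexity result and not a practical numerical method. The algorithm has not been run.

## 2. Analytic preliminaries

Fix an admissible family, and let $Y=\{(t,\Pi(x)):t\in B,\ x\in X_t\}$. Put
$$R_t(u)=\frac{(\omega_{0,t}+i\partial\bar\partial u)^n}{i^{n^2}\Omega_t\wedge\bar\Omega_t}.$$
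Write $\beta_t=\omega_{0,t}+i\partial\bar\partial\psi_t$ with $\int\psi_t\,\omega_{0,t}^n=0$. Then $R_t(\psi_t)=b(t)^n$ for a number $b(t)>0$. Sections 2 and 3 do not use the algebraicity of the coefficients, so with $m=0$ they apply to any $X$.

**Lemma 1.** *Let $I\subset\mathbb R^p$ be a closed box with nonempty interior, and let $U\subset\mathbb C^p$ be a neighbourhood of $I$. Suppose that $g$ is holomorphic on $U$, that $|g|\le A$, and that $\|g\|_{L^1(I)}\le\varepsilon\le A$. Then*
$$\|g\|_{C^r(I)}\le C_r\,\varepsilon\,\bigl(1+\log(A/\varepsilon)\bigr)^{2p+2r}.$$

*Proof.* Let $g_l$ be the Chebyshev expansion of $g$, truncated at degree $l$ in each variable. Since $U$ contains a product of Bernstein ellipses, $\|g-g_l\|_{C^r(I)}\le C_rAe^{-cl}$. The Markov and Nikolskii inequalities give $\|g_l\|_{C^r(I)}\le C_rl^{2p+2r}\|g_l\|_{L^1(I)}$. Take $l=1+\lceil c^{-1}\log(A/\varepsilon)\rceil$. ∎

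**Lemma 2.** *The function $\psi$ is real-analytic on the total space near $Y$, and $b$ is real-analytic near $B$.*

*Proof.* We complexify the parameter; compare Koiso [Ko]. Near $t_0\in B$, nearest-point projection onto $X_{t_0}$ trivializes the family real-analytically. In this trivialization, $R_t(u)$ is a polynomial in the first two derivatives of $u$, with coefficients analytic in $(t,x)$. These coefficients, and the volume form $\omega_{0,t}^n$, extend holomorphically to $\tau\in\mathbb C^m$ near $t_0$.

Consider the holomorphic map
$$(\tau,u,b)\longmapsto\Bigl(R_\tau(u)-b^n,\ \int u\,\omega_{0,\tau}^n\Bigr),$$
where $u\in C^{2,1/2}(X_{t_0},\mathbb C)$ and the values lie in $C^{0,1/2}\times\mathbb C$. At the solution over $t_0$, its derivative in $(u,b)$ is
$$(\dot u,\dot b)\longmapsto\Bigl(b^n\Delta_\beta\dot u-nb^{n-1}\dot b,\ \int\dot u\,\omega_0^n\Bigr).$$
This is invertible. The implicit function theorem gives a solution $(\psi_\tau,b(\tau))$ that is holomorphic in $\tau$. For real $\tau$ it is real by local uniqueness, and it defines a positive form by continuity. It is therefore Yau's solution.

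Being harmonic in $\tau$, the function $\psi$ is a $C^{2,1/2}$ solution of
$$\Delta_\tau\psi+R_\tau(\psi)=b(\tau)^n .$$
Near $t_0$ this is an analytic elliptic system for $(\operatorname{Re}\psi,\operatorname{Im}\psi)$ in the variables $(\operatorname{Re}\tau,\operatorname{Im}\tau,x)$. Solutions of such systems are analytic by Morrey's theorem [Mo]. ∎

**Lemma 3.** *There are polynomials $P_k^*(t,\Pi)$ and $\lambda_k^*(t)$ of degree at most $k$, with coefficients bounded by $e^{Ck}$, such that*
$$\|\alpha_{P_k^*,t}-\beta_t\|+|\lambda_k^*(t)-b(t)|\le Ce^{-ck}\qquad(t\in B).$$

*Proof.* An analytic tubular retraction extends $\psi$ to a Euclidean neighbourhood of $Y$. Inside this neighbourhood, choose a finite union $Q$ of closed cubes that contains $Y$ in its interior.

By the Bernstein–Walsh–Siciak theorem (see [BG]), a function analytic near a compact set $Q\subset\mathbb R^p$ has polynomial approximants of degree at most $k$ with uniform error at most $Ce^{-ck}$ on $Q$. These approximants are uniformly bounded on a cube. Hence their coefficients, and their values on a fixed complex neighbourhood of $Q$, are at most $e^{Ck}$. Lemma 1 then gives exponential convergence in $C^2(Q)$. The same argument applies to $b$. ∎

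We shall also use the function $\Phi(\mu)=\mu-1-\log\mu\ge0$. Integrating $\Phi'(\mu)=(\mu-1)/\mu$ gives
$$(\mu-1)^2\le2(1+\mu)\Phi(\mu)\qquad(\mu>0).\tag{1}$$

## 3. A convex program

Let $\mathcal C_k$ be the set of pairs of polynomials $(P(t,\Pi),\lambda(t))$ of degree at most $k$, with all coefficients in $[-2^{k^2},2^{k^2}]$, such that
$$\alpha_{P,t}\ge0\quad\text{and}\quad R_t(P)^{1/n}\ge\lambda(t)\qquad\text{on }X_t,\text{ for all }t\in B.$$
This set is compact. It is convex because $\det^{1/n}$ is concave on positive semidefinite Hermitian matrices. Our program is
$$\text{maximize }\int_B\lambda(t)\,dt\quad\text{over }\mathcal C_k.\tag{2}$$
For $m=0$, the integral means evaluation. Optimization over subsolutions has been used for the real Monge–Ampère equation by Lindsey and Rubinstein [LR].

**Proposition 4.** *If $(P,\lambda)\in\mathcal C_k$ comes within $2^{-k}$ of the maximum in (2), then*
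$$\sup_{t\in B}\|\alpha_{P,t}-\beta_t\|_{C^r}\le C_re^{-ck}\qquad\text{for every }r.$$

*Proof.* Each $\mathcal C_k$ is compact, so we may assume that $k$ is large. By Lemma 3, the pair $(P_k^*,\lambda_k^*-Ce^{-ck})$ lies in $\mathcal C_k$ for a suitable $C$. Therefore
$$\int_B(b-\lambda)\,dt\le Ce^{-ck}.\tag{3}$$

Fix $t$. Let $\nu$ be the probability measure proportional to $\beta_t^n$, and let $\mu_i\ge0$ be the eigenvalues of $\alpha_{P,t}$ relative to $\beta_t$. The two forms are cohomologous, so
$$\int\sum_i\mu_i\,d\nu=n,\qquad\int\prod_i\mu_i\,d\nu=1 .$$
Put $\delta=1-\lambda(t)/b(t)$. The constraint says that $(\prod\mu_i)^{1/n}\ge1-\delta$, which forces $\delta\ge0$.

If $\delta\le1/2$, then
$$\int\sum_i\Phi(\mu_i)\,d\nu=-\int\log\prod_i\mu_i\,d\nu\le-n\log(1-\delta)\le2n\delta .$$
By (1) and Cauchy–Schwarz,
$$\int\sum_i|\mu_i-1|\,d\nu\le n\sqrt{8\delta}.$$
This also holds for $\delta>1/2$, since the left side is at most $2n$. Integrating in $t$ and using (3), we obtain
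$$\|\alpha_P-\beta\|_{L^1(Y)}\le Ce^{-ck}.$$

Cover $Y$ by finitely many closed coordinate boxes contained in $Y$. Use analytic coordinates $(t,z)$, with $z$ holomorphic on the fibres. By Lemma 2 and the bound on the coefficients of $P$, the components of $\alpha_P-\beta$ extend holomorphically to fixed complex neighbourhoods of these boxes. The extensions are bounded by $e^{Ck^2}$. Lemma 1 therefore bounds their $C^r$ norms by $C_rk^{C_r}e^{-ck}$. Halving $c$ absorbs the power of $k$. ∎

## 4. Proof of Theorem A

We use two standard algorithms.

**(D)** [BPR, Chapter 14]. Fix the number of variables. First-order sentences over $\mathbb R$ with integer coefficients can then be decided in time polynomial in the length of the formula and in the number, degrees and bit sizes of the polynomials.

**(E)** (Yudin–Nemirovskii; [GLS, §4.3]). Suppose that a compact convex set $\mathcal C\subset\mathbb R^d$ is given by a membership oracle, together with concentric rational balls inside and around it. Given a rational linear functional and a rational $\varepsilon>0$, one can find a rational point of $\mathcal C$ whose value is within $\varepsilon$ of the maximum. The oracle time is polynomial in $d$ and in the bit size of the data.

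The version in [GLS] returns a point arbitrarily close to $\mathcal C$. A slight contraction towards the centre of the balls gives the form stated here.

### Solving the convex program

On an affine chart where a given Jacobian minor is nonzero, differentiation along $X_t$ is given by vector fields with rational coefficients. Hence $\alpha_P$, $R_t(P)$ and the curvature of $\alpha_P$ are rational functions of degree $O(k)$ in the real coordinates, as in [LZ, §2.1]. They can be computed in polynomial time. Algebraic coefficients cost one further variable, for a primitive element of a real number field.

Inequalities between these quantities, quantified over all of $Y$, are thus sentences whose number of variables is bounded in terms of $N$ and $m$. By (D), membership of a rational point in $\mathcal C_k$ is decidable in polynomial time.

Let $d_k=O(k^{m+(N+1)^2})$ be the number of coefficients of $(P,\lambda)$. For orthonormal $Z,V$, the derivatives of $\Pi(Z+sV)$ at $s=0$ are
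$$\partial_s\Pi=VZ^*,\qquad\partial_s\partial_{\bar s}\Pi=VV^*-ZZ^* .$$
So every coordinate function $x$ satisfies $|x|\le1$, $|\partial x|\le1$ and $\|i\partial\bar\partial x\|\le1$. A monomial of degree at most $k$ therefore has complex Hessian of norm at most $k^2$.

It follows that $\mathcal C_k$ contains the ball of radius $1/(k^2d_k)$ about $(P,\lambda)=(0,-1)$. It lies in the concentric ball of radius $2^{k^2+1}d_k$. By (E), *a rational pair as in Proposition 4 can be computed in time polynomial in $k$.*

### A stopping rule

Give $X_t$ the probability measure proportional to $\omega_{0,t}^n$. We need an integer $C_S\ge1$ such that, on every fibre,
$$\|w\|_{2n/(n-1)}^2\le C_S\bigl(\|\partial w\|_2^2+\|w\|_2^2\bigr),\qquad\Bigl\|w-\int w\Bigr\|_2^2\le C_S\|\partial w\|_2^2 .\tag{4}$$

Such an integer can be computed once, independently of $j$. Gallot [Ga] gives one explicitly in terms of $n$, a lower Ricci bound and an upper diameter bound. Testing successive integers with (D) gives a lower Ricci bound. It also gives an upper bound for the mean curvature $\vec H$ of the isometric embedding $\Pi$ into Euclidean space. The volume $(2\pi)^n\deg(X_t)/n!$ is bounded by Bézout's theorem. Topping's inequality $\operatorname{diam}\le C(n)\int|\vec H|^{2n-1}dV$, whose constant is explicit [To], then bounds the diameter.

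Put $C_0=2nC_S(6C_S)^n$. The next lemma follows the method of [LZ, §5], in every dimension and with explicit polynomial dependence on $M$ and $\varepsilon$.

**Lemma 5.** *Let $M\ge1$ and $0<\varepsilon\le1$, and set*
$$\theta=\Bigl(\frac{\varepsilon}{8nM}\Bigr)^2,\qquad\delta=\frac{\theta^2}{C_0M^{2n}} .$$
*Suppose that on a fibre the form $\alpha=\alpha_{P,t}$ satisfies*
$$M^{-1}\omega_0\le\alpha\le M\omega_0,\qquad\operatorname{Bisec}(\alpha)\le M,\qquad\max R_t(P)\le(1+\delta)\min R_t(P).\tag{5}$$
*Then $\|\alpha-\beta\|\le\varepsilon$.*

*Proof.* Write $\beta=\alpha+i\partial\bar\partial u$ with $\int u\,\omega_0^n=0$, and write $\beta^n=q\alpha^n$. The function $q$ equals $1$ somewhere, so $|q-1|\le\delta$. We have
$$i\partial\bar\partial u\wedge\Theta=(q-1)\alpha^n,\qquad\Theta=\sum_{l=0}^{n-1}\alpha^l\wedge\beta^{n-1-l}\ge M^{1-n}\omega_0^{n-1}.$$
Put $w=u/(nM^{2n-1}\delta)$. For $p\ge2$, multiply by $|w|^{p-2}w$ and integrate by parts. This gives
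$$\bigl\|\partial|w|^{p/2}\bigr\|_2^2\le\frac{p^2}{4(p-1)}\int|w|^{p-1}\le\frac p2\int|w|^{p-1}.$$
For $p=2$, this and (4) give $\|w\|_2\le C_S$. With $a_p=\max\{1,\|w\|_p\}$, they also give $a_{pn/(n-1)}\le(C_Sp)^{1/p}a_p$. Iterating from $p=2$, we get
$$\|w\|_\infty\le C_S(2C_S)^{n/2}\Bigl(\frac n{n-1}\Bigr)^{n(n-1)/2}\le C_S(6C_S)^n .$$
Hence $\operatorname{osc}u\le C_0M^{2n-1}\delta=\theta^2/M$.

Let $s=\operatorname{tr}_\beta\alpha$. Since $\beta$ is Ricci-flat, the Chern–Lu inequality [Y2] gives $\Delta_\beta\log s\ge-Ms$. Also $\Delta_\beta u=n-s$. At a maximum of $\log s-(M/\theta)u$ we therefore have $s\le n/(1-\theta)$. As $\theta\le1/256$, it follows that everywhere
$$s\le\frac{ne^\theta}{1-\theta}\le n(1+3\theta).$$

The eigenvalues $\mu_i$ of $\alpha$ relative to $\beta$ thus satisfy $1+\mu_i\le2n$ and
$$\sum_i\Phi(\mu_i)=s-n+\log q\le4n\theta.$$
By (1), $|\mu_i-1|\le4n\sqrt\theta=\varepsilon/(2M)$. So $|\mu_i^{-1}-1|\le\varepsilon/M$, and $\alpha\le M\omega_0$ finishes the proof. ∎

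### The algorithm

Compute $C_S$ and put $\varepsilon=4^{-j}$. For $k=1,2,\dots$, do the following.

1. Compute a rational pair $(P,\lambda)\in\mathcal C_k$ within $2^{-k}$ of the maximum in (2).
2. Use (D) to test, for all $t\in B$, whether (5) holds with $M=k$ and whether $\|\operatorname{Ric}\alpha_{P,t}\|\le\varepsilon$. Test the metric bounds first, so that the curvature is defined.
3. If all tests succeed, return $P_j=P$.

Lemma 5 gives assertion 1 of Theorem A.

By Proposition 4, the metric and bisectional curvature tests succeed for all $k\ge k_0$, where $k_0$ does not depend on $j$. The same proposition gives
$$\frac{\max R_t(P)}{\min R_t(P)}\le1+Ce^{-ck},\qquad\|\operatorname{Ric}\alpha_{P,t}\|\le Ce^{-ck}.$$
The tolerance $\delta$ is a constant multiple of $4^{-4j}k^{-2n-4}$. So the algorithm stops at some $k\le Cj$. Each round takes time polynomial in $k$ and $j$, with an exponent depending only on $N$ and $m$. This proves assertions 3 and 4.

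Finally, Proposition 4 bounds $\alpha_{P_j,t}-\beta_t$ in $C^{2r}$, uniformly in $j$ and $t$. Its $C^0$ norm is $O(4^{-j})$. The interpolation inequality $\|\cdot\|_{C^r}\le C_r\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2r}}^{1/2}$ gives assertion 2. ∎

## 5. The period obstruction: proof of Theorem B

The upper bound is Lemma 3 with $m=0$. For the lower bound we complexify $X$.

### Complexification

Let $(L,h)$ be a Hermitian line bundle on $X$ whose curvature is a Kähler form. Put $W=X\times\overline X$ and $\mathcal L=L\boxtimes\overline L$. The curvature $\vartheta$ of $\mathcal L$ is a Kähler form on $W$.

Along the diagonal $\Delta\cong X$, the metric $h$ gives a parallel unit trivialization of $\mathcal L$. We use it to regard sections on $\Delta$ as functions. The pair $(W,\Delta)$ is locally biholomorphic to $(\mathbb C^{2n},\mathbb R^{2n})$, so no nonempty open subset of $\Delta$ is pluripolar.

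If $0\ne S\in H^0(W,\mathcal L^k)$, then $k^{-1}\log|S|^2$ is $\vartheta$-plurisubharmonic ($\vartheta$-psh). We use the following standard facts; see [GZ].

- **(P1)** The $\vartheta$-psh functions $v$ with $\sup v=0$ form a compact subset of $L^1$. They satisfy $\int_W(|dv|+e^{-cv})\le C$ uniformly.
- **(P2)** If $\vartheta$-psh functions $v_l$ converge in $L^1$ to a $\vartheta$-psh function $v$, then $\limsup v_l=v$ outside a pluripolar set.

The following Bernstein–Walsh inequality is also standard.

**Lemma 6.** *Every $S\in H^0(W,\mathcal L^k)$ with $k\ge1$ satisfies $\sup_W|S|\le e^{Ck}\sup_\Delta|S|$. The same holds for holomorphic sections of $T^*W\otimes\mathcal L^k$.*

*Proof.* Otherwise there are $\vartheta$-psh functions $v_l$ with $\sup_Wv_l=0$ and $\sup_\Delta v_l\le-2^l$. By (P1), the sum $\sum_{l\ge1}2^{-l}v_l$ is integrable and $\vartheta$-psh. It equals $-\infty$ on $\Delta$, which is impossible. For the second assertion, contract with finitely many sections that generate $TW\otimes\mathcal L^{l_0}$, for a fixed large $l_0$. ∎

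Normalize $\Omega$ by $i^{n^2}\Omega\wedge\bar\Omega=\beta^n/n!$. Take local holomorphic coordinates $z$ on $X$ and $w$ on $\overline X$, and write $\Omega=f(z)\,dz$ and $\bar\Omega=\tilde f(w)\,dw$. In local frames, consider either of the potentials
$$K=\log\sigma+p/\sigma^k\qquad\text{or}\qquad K=k^{-1}\log S,$$
where $\sigma\in H^0(\mathcal L)$ and $p,S\in H^0(\mathcal L^k)$. A change of frames adds to $K$ a function of $z$ and a function of $w$. Hence
$$\rho=\frac{\det(\partial_{z_i}\partial_{w_j}K)}{f(z)\tilde f(w)}$$
is a global meromorphic function on $W$. On $\Delta$ it equals $\alpha^n/\beta^n$, where $\alpha=i\partial\bar\partial K(z,\bar z)$.

Fix $y\in\overline X$, together with coordinates and a frame near $y$. Let $D_y\subset X$ be the zero set of $\sigma(\cdot,y)$, respectively of $S(\cdot,y)$. The functions $F_j=\partial_{w_j}K(\cdot,y)$ do not depend on the frame in the first variable. They are therefore single-valued and holomorphic on all of $X\setminus D_y$, and
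$$dF_1\wedge\dots\wedge dF_n=\tilde f(y)\,\rho(\cdot,y)\,\Omega .\tag{6}$$
Up to an affine change, the $F_j$ are Bochner coordinates. Their global use goes back to Hulin [Hu].

### The lower bound

Take $L=\mathcal O(1)$ with the Fubini–Study metric, and put $\sigma(x,y)=\sum_aZ_a(x)\overline{Z_a(y)}$. Then $\sigma=1$ on $\Delta$. Fix $y$. The hyperplane section $D_y$ does not depend on $P$ or $k$.

A nonzero holomorphic form on a projective manifold is not exact on any nonempty Zariski open subset. This follows from the degeneration of the logarithmic Hodge–de Rham spectral sequence [Del, 3.2.13–3.2.14]. So we may fix a smooth $n$-cycle $\Sigma\subset X\setminus D_y$ with $\int_\Sigma\Omega\ne0$.

Let $\deg P\le k$. Since $\overline{\Pi_{ab}}=\Pi_{ba}$ and $\operatorname{tr}\Pi=1$, we can write $P=(p/\sigma^k)|_\Delta$ with $p\in H^0(\mathcal L^k)$. Form $\rho$ from $K=\log\sigma+p/\sigma^k$, and put
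$$\varepsilon=\sup_X|\alpha_P^n/\beta^n-1|,\qquad l=n(k+2).$$
Then $(\rho-1)\sigma^l$ is a holomorphic section of $\mathcal L^l$, bounded by $\varepsilon$ on $\Delta$. On $\Sigma\times\{y\}$, the norm $|\sigma|$ is bounded below. Lemma 6 therefore gives $|\rho-1|\le e^{Ck}\varepsilon$ there.

By (6), the form $\rho(\cdot,y)\Omega$ is exact on $X\setminus D_y$. Consequently
$$0<\Bigl|\int_\Sigma\Omega\Bigr|=\Bigl|\int_\Sigma\bigl(1-\rho(\cdot,y)\bigr)\Omega\Bigr|\le Ce^{Ck}\varepsilon .$$
After enlarging $C$, this gives $\varepsilon\ge e^{-Ck}$.

If $\|\alpha_P-\beta\|\le1$, then $\varepsilon\le C\|\alpha_P-\beta\|$. This proves the lower bound for the metric error.

If $\alpha_P$ is Kähler, put $g=\log(\alpha_P^n/\beta^n)$. Then $\operatorname{Ric}\alpha_P=-i\partial\bar\partial g$, and $g$ vanishes somewhere. The Green function of $\omega_0$ gives $\sup|g|\le C\|\operatorname{Ric}\alpha_P\|$. This proves the lower bound for the Ricci form. ∎

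## 6. Algebraic metrics: proof of Theorem C

Choose $h$ with curvature $\omega$. A matrix $H$ corresponds to the section $S=\sum H_{ab}s_a(x)\overline{s_b(y)}$ of $\mathcal L^k$, and every section arises in this way. The matrix is Hermitian exactly when $S(y,x)=\overline{S(x,y)}$. With $S|_\Delta$ regarded as a function,
$$\omega_H-\omega=\frac ik\,\partial\bar\partial\log(S|_\Delta).\tag{7}$$
Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

### Proof of (a)

We cut off an analytic kernel and correct it, as is usual in the study of Bergman kernels [BBS, De].

The metric $h$ is real-analytic. So the unit section of $\mathcal L|_\Delta$ extends to a holomorphic section $E$ near $\Delta$. We have $|E|^2=e^{-\mathcal D}$, where $\mathcal D$ is Calabi's diastasis. In coordinates $\zeta$ for $y$ that are centred and unitary at $x$,
$$\mathcal D(x,y)=|\zeta|^2+O(|\zeta|^3).$$
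Fix a small $r_0>0$, and a cutoff function $\chi$ on $W$ that equals $1$ near $\Delta$ and is supported where $|\zeta|<r_0$.

Then $\bar\partial(\chi E^k)=O(e^{-ck})$. For large $k$, Hörmander's estimate on $W$ gives a smooth section $u_k$ with $\|u_k\|_{L^2}\le Ce^{-ck}$ such that
$$S_k=\chi E^k-u_k$$
is holomorphic. The section $u_k$ is holomorphic near $\Delta$. Cauchy estimates on polydiscs of radius $1/k$ give
$$\|S_k|_\Delta-1\|_{C^r}\le C_rk^{2n+r}e^{-ck}.$$
Let $H_k$ be the Hermitian part of the matrix of $S_k$. Its section restricts to $\operatorname{Re}S_k$ on $\Delta$, so (7) gives the required estimate.

It remains to show that $H_k$ is positive definite. For $s\in H^0(L^k)$, put
$$Q_ks(x)=\Bigl(\frac k{2\pi}\Bigr)^n\int_X\chi(x,y)E^k(x,y)\,s(y)\,\frac{\omega^n(y)}{n!},$$
where $\overline L^k$ and $L^k$ are paired by $h$.

Fix $x$. Dividing $E(\cdot,x)$ by a unit vector of $\overline L_x$ gives a holomorphic frame $e_x$ of $L$ with $|e_x|^2=e^{-\mathcal D(x,\cdot)}$. Write $s=g\,e_x^k$. In this frame,
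$$Q_ks(x)=\Bigl(\frac k\pi\Bigr)^n\int_{|\zeta|<r_0}g\,e^{-k\mathcal D}\bigl(1+O(|\zeta|)\bigr)\,d\zeta ,$$
where $d\zeta$ is Lebesgue measure. By the mean value property,
$$\Bigl(\frac k\pi\Bigr)^n\int_{|\zeta|<r_0}g\,e^{-k|\zeta|^2}d\zeta=\bigl(1+O(e^{-ck})\bigr)g(0).$$
Subtracting, and using $|g|=|s|e^{k\mathcal D/2}$, we get
$$|Q_ks-s|(x)\le Ce^{-ck}|s(x)|+Ck^n\int_{|\zeta|<r_0}\bigl(|\zeta|+k|\zeta|^3\bigr)e^{-k|\zeta|^2/4}\,|s|\,d\zeta .$$
The last kernel is at most $Ck^{n-1/2}e^{-ck\operatorname{dist}(x,y)^2}$. Schur's test gives $\|Q_ks-s\|_{L^2}\le Ck^{-1/2}\|s\|_{L^2}$.

The kernel $k^nu_k$ has exponentially small Hilbert–Schmidt norm. So, in an $L^2$-orthonormal basis,
$$(k/2\pi)^nH_k=\mathrm{Id}+O(k^{-1/2})$$
in operator norm. Thus $H_k$ is positive definite for large $k$. ∎

### Proof of (b)

The idea is that the quotient of two very good approximants of consecutive degrees converges to a holomorphic section of $\mathcal L$.

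Suppose that the conclusion fails. Along a sequence $k\to\infty$, there are then Hermitian sections $S\in H^0(\mathcal L^k)$ and $S'\in H^0(\mathcal L^{k+1})$ whose forms are within $e^{-a_kk}$ of $\omega$, where $a_k\to\infty$. By (7) and the Green function estimate, we may rescale them so that
$$\|\log S|_\Delta\|_{C^1}+\|\log S'|_\Delta\|_{C^1}\le Cke^{-a_kk}.\tag{8}$$

Let $\nabla$ be the Chern connection, and put
$$T=(k+1)S'\,\nabla S-kS\,\nabla S' .$$
The connection terms cancel, so $T$ is a holomorphic section of $T^*W\otimes\mathcal L^{2k+1}$. The tangent spaces of $\Delta$ span those of $W$ over $\mathbb C$. Hence (8) gives $|T|\le Ck^2e^{-a_kk}$ on $\Delta$. By Lemma 6, there are numbers $A=A(k)\to\infty$ with
$$\sup_W|T|\le e^{-4Ak}.$$

Put $v=k^{-1}\log|S|^2$ and $v'=(k+1)^{-1}\log|S'|^2$. Their suprema are bounded above and below, by (8) and Lemma 6. By (P1) we may assume that $v$ converges, in $L^1$ and almost everywhere, to a $\vartheta$-psh function $v_\infty$.

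Let $\chi=\eta(v/A)\,\eta(v'/A)$. The $L^1$ bounds show that $\chi\to1$ in measure. The bounded $\vartheta$-psh function $\tilde v=\max\{v,-2A\}-\sup v$ satisfies
$$\int i\partial\tilde v\wedge\bar\partial\tilde v\wedge\vartheta^{2n-1}\le\int(-\tilde v)(\vartheta+i\partial\bar\partial\tilde v)\wedge\vartheta^{2n-1}\le CA .$$
The same holds with $v'$ in place of $v$. Hence $\|\bar\partial\chi\|_{L^2}^2\le C/A\to0$.

Define a smooth section of $\mathcal L$ by
$$\sigma_k=\chi\,e^{(k+1)(v-v')/2}\,\frac{S'}S .$$
It has the Hermitian symmetry, and $|\sigma_k|=\chi e^{v/2}\le C$. On the support of $\chi$,
$$\partial(v-v')=\frac T{k(k+1)SS'},\qquad|SS'|\ge e^{-3Ak}.$$
Therefore $|\bar\partial\sigma_k|\le C(|\bar\partial\chi|+e^{-Ak})$, which tends to zero in $L^2$.

By the elliptic estimate for $\bar\partial$ and Rellich's theorem, a subsequence converges in $L^2$ to a Hermitian holomorphic section $\sigma$ of $\mathcal L$. It satisfies $|\sigma|^2=e^{v_\infty}$ almost everywhere. Both $\log|\sigma|^2$ and $v_\infty$ are $\vartheta$-psh, so they agree everywhere.

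By (8), $v\to0$ on $\Delta$. By (P2), $|\sigma|=1$ on a dense subset of $\Delta$, and hence on all of $\Delta$. Since $\sigma|_\Delta$ is real, either $\sigma$ or $-\sigma$ is identically $1$ there. By (7), $\omega$ is an $\omega_H$ of degree one. This contradicts the hypothesis. ∎

### Proof of (c)

The form $\beta$ is real-analytic by elliptic regularity [Mo], so (a) applies. The inequality in (c) with $k=1$ implies that (b) applies. It remains to prove that inequality.

Let $S$ be the section corresponding to $H$, normalized by $\max_\Delta S=1$. Put $v=k^{-1}\log|S|^2$, so that $0\le\sup_Wv\le C$. Form $\rho$ from $K=k^{-1}\log S$, and let $\varepsilon=\sup_\Delta|\rho-1|$. The section $(\rho-1)S^{2n}$ is holomorphic, so Lemma 6 gives
$$|\rho-1|\le\varepsilon\,e^{C_1k-nkv}\qquad\text{on }W.\tag{9}$$

Let $\nu$ be the probability measure proportional to $\beta^n$. By (P1) and Fubini's theorem, there is a point $y$ in a fixed coordinate ball such that
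$$\int_X\bigl(e^{-cv}+|\partial_wv|\bigr)(x,y)\,d\nu(x)\le C .$$
From now on write $v$ for $v(\cdot,y)$. On $X\setminus D_y$ we have $i\partial\bar\partial v=-\beta$. The functions $F_j$ of (6) differ from the derivatives $\partial_{w_j}v$ by bounded terms. So there is a constant $C_2$ such that $v\ge-C_2$ and $\max_j|F_j|\le C_2$ on a set of measure at least $1/2$.

Let $A\ge C_2$, and suppose that
$$\varepsilon\,e^{C_1k+nk(A+2)}\le\tfrac12 .\tag{10}$$
The function $\chi=\eta(v+A)$ has compact support in $X\setminus D_y$. On this support, (9) gives $1/2\le|\rho|\le3/2$. Put
$$g_j=\log(1+|F_j|^2),\qquad\gamma_j=i\partial\bar\partial g_j=\frac{i\,dF_j\wedge d\bar F_j}{(1+|F_j|^2)^2},\qquad\Gamma=\gamma_2\wedge\dots\wedge\gamma_n .$$
By (6) and the choice of $C_2$, we have $\int\chi\,\gamma_1\wedge\Gamma\ge c$. Stokes' theorem and Cauchy–Schwarz give
$$c^2\le\int i\partial\chi\wedge\bar\partial\chi\wedge\Gamma\;\cdot\int_{\operatorname{supp}d\chi}i\partial g_1\wedge\bar\partial g_1\wedge\Gamma .\tag{11}$$

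We have $i\partial g_1\wedge\bar\partial g_1\le i\,dF_1\wedge d\bar F_1$. So, by (6), the second factor in (11) is at most $C\nu\{v\le-A\}\le Ce^{-cA}$.

For the first factor, define $\kappa$ by $\kappa=0$ on $(-\infty,-A-2]$ and $\kappa''(x)=\eta'(x+A)^2$. Then $0\le\kappa'\le C$. From $\int i\partial\bar\partial\kappa(v)\wedge\Gamma=0$ we obtain
$$\int i\partial\chi\wedge\bar\partial\chi\wedge\Gamma=\int\kappa'(v)\,\beta\wedge\Gamma\le C\int_{X\setminus D_y}\beta\wedge\Gamma .$$
Write $F_j=\xi_j/\xi_0$, where $\xi_0=S(\cdot,y)$ and the $\xi_j$ lie in $H^0(L^k)$. For $\delta>0$, the forms
$$k\beta+i\partial\bar\partial\log\bigl(|\xi_0|^2+|\xi_j|^2+\delta\bigr)$$
are smooth, semipositive and cohomologous to $k\beta$. They converge to $\gamma_j$ off $D_y$ as $\delta\to0$. Fatou's lemma gives $\int_{X\setminus D_y}\beta\wedge\Gamma\le k^{n-1}\int_X\beta^n$.

Thus (11) gives $c^2\le Ck^{n-1}e^{-cA}$. This is false for $A=C_3\log(2k)$ when $C_3$ is large. For that value of $A$, assumption (10) must therefore fail. Hence $\varepsilon\ge(2k)^{-Ck}$. ∎

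## 7. The two explicit potentials of Liu and Zhang

Let $\alpha,\beta$ be cohomologous Kähler forms, and put $\ell=\operatorname{osc}\log(\beta^n/\alpha^n)$. For $\gamma\in\{\alpha,\beta\}$, let $I_\gamma$ be the mean of the Hilbert–Schmidt norm $|\alpha-\beta|_\gamma$ with respect to $\gamma^n$. Lemma 3.3 of [LZ] gives $I_\gamma\le\sqrt n\,\ell/2$. For small $\ell$, the dimensional factor is unnecessary.

**Proposition 7.** *If $\ell<6$, then $I_\gamma\le3\ell/(6-\ell)$.*

*Proof.* By symmetry take $\gamma=\alpha$, and write $I=I_\alpha$. Let $\mu_i$ be the eigenvalues of $\beta$ relative to $\alpha$. As in Proposition 4, the mean of $\sum\Phi(\mu_i)$ equals the mean of $-\log(\beta^n/\alpha^n)$. By Hoeffding's lemma, as in [LZ], this is at most $\ell^2/8$.

We have
$$\Phi(1+x)=x^2\int_0^1\frac{s\,ds}{1+sx},$$
and the integral decreases in $x$. Hence $\sum\Phi(\mu_i)\ge\Phi(1+|\alpha-\beta|_\alpha)$. Jensen's inequality, applied first on $X$ and then to the measure $2s\,ds$, gives
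$$\frac{\ell^2}8\ge\Phi(1+I)\ge\frac{I^2}{2(1+2I/3)} .$$
So $I\le\frac\ell2(1+I/3)$, which is the claim. ∎

The computer-assisted Lemma 3.1 of [LZ] gives $\ell\le\log(1674/1667)<0.004191$ for their quartic potential, and $\ell\le\log(556/537)<0.03478$ for their quintic potential. Their $L^1$ bounds therefore improve from $0.003$ to $0.0021$ on the Fermat quartic, and from $0.031$ to $0.0175$ on the Fermat quintic. Only these two numerical values rely on their computation.
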